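\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\B}[1]{\mathbb{#1}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\xla}[1]{\xleftarrow{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\title{Homology of random chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

A random matrix has the largest rank its shape permits. One would like
to say, in the same spirit, that a random chain complex has no more
homology than its shape requires. However, the complexes
\[ 0\xla{} A_0\xla{d_1} A_1\xla{d_2}\cdots\xla{d_n} A_n\xla{} 0 \]
with prescribed dimensions $a_i=\dim A_i$ form a variety which is
usually reducible, and the generic homology depends on the component.
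Semicontinuity does not compare one component with another. In this
article, we will determine the homology on the components of the
largest dimension, for complexes of every length and every shape.

These are the components seen by the random complexes of real vector
spaces introduced by Ababneh and Kahle~\cite{AK}. The Betti numbers
$\beta_i$ of any complex satisfy $\sum_i\beta_i\geq|\chi|$, where
$\chi=\sum_i(-1)^ia_i$. Put $a_i=0$ for $i<0$ and for $i>n$, and
consider the condition
\begin{equation}\label{Local}
  a_i\leq a_{i-1}+a_{i+1}\quad\text{ for every } i.
\end{equation}
It is conjectured in \cite[Conjecture 5.1]{AK} that \eqref{Local}
implies $\sum_i\beta_i=|\chi|$ almost surely. The conjecture is proved
there for $n\leq 3$, and for $a_0=\cdots=a_n$. We settle it in
Theorem~\ref{Conjecture}: it is true for $n\leq 6$, and it is false for
every $n\geq 7$. A counterexample is
\[ (a_0,\ldots,a_7)=(2,2,2,1,1,2,2,2). \]
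The principle behind the conjecture, on the other hand, needs no
hypothesis. By Theorem~\ref{Minimality}, a random complex almost surely
has the least total homology among all complexes of the same shape. In
fact, its Betti vector is minimal in every $\ell^p$-norm at once.

Ababneh and Kahle also ask how the Betti vector behaves in other norms,
for which shapes it is almost surely constant, and whether it can be
found efficiently \cite[Section 5]{AK}. The first question is answered
by the theorem just mentioned. For the other two we use the functions
\[ f_\varepsilon(t):=\max_S\Big(\sum_{i\in S}(a_i-t)
     -\sum_{j\in(S-1)\cup(S+1)}a_j\Big) \]
where $\varepsilon\in\{0,1\}$, and $S$ runs over the subsets of
$\{0,\ldots,n\}$ whose elements have parity $\varepsilon$. We obtain
\begin{align*}
  &\textstyle\sum_{i\equiv\varepsilon}\max(\beta_i-t,0)=f_\varepsilon(t)
    \text{ almost surely, for } t\in\B{N}
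    && \text{Theorem }\ref{Formula}\\
  &\beta\text{ is constant}\iff f_0,f_1\text{ change slope only at integers}
    && \text{Theorem }\ref{Concentration}\\
  &\text{an algorithm polynomial in } n\text{ and }\textstyle\log\max_i a_i
    && \text{Theorem }\ref{Algorithm}
\end{align*}
The algorithm finds and counts the Betti vectors of positive
probability even if there are exponentially many of them.

Two observations drive the proofs. First, the trace pairing on the
complex ${\rm Hom}(A_*,A_*)$ shows that the dimension of a component is
a constant minus $\frac12\sum_i\beta_i^2$. Second, the Betti vectors of
a fixed shape are the vectors of unused capacities of the matchings of
a path with vertex capacities $a_i$. This brings in the classical
methods of matching theory \cite{Ore,DM} and of least majorized vectors
\cite{Fujishige,Tamir,FM}. We prove what we need from these theories
directly. In the last section we discuss their relation to our
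arguments, and we compare the real model with the uniform model over a
large finite field.

Throughout, $k$ is a field and $\B{N}$ contains $0$. Congruences are
modulo $2$. Vectors are extended by zero outside their range of
indices, and $e_i$ is the $i$-th unit vector. We write
$\|v\|^2=\sum_iv_i^2$ and $v(S)=\sum_{i\in S}v_i$ for a vector $v$, and
$x_+=\max(x,0)$ for a real number $x$.

\section{Varieties of complexes}

We fix $a=(a_0,\ldots,a_n)\in\B{N}^{n+1}$ and let $A_i=k^{a_i}$. In this
section, $M(a)$ will denote the set of differentials
$d=(d_1,\ldots,d_n)$ on $A_*$. The group $G(a):=\prod_i GL(A_i)$ acts on
$M(a)$ by change of bases. If $r_i$ is the rank of $d_i$, then
\begin{equation}\label{Betti}
  \beta_i=a_i-r_i-r_{i+1}
\end{equation}
for every $i\in\B{Z}$. Since $r_0=0$, the vectors $r$ and $\beta$
determine each other.

\begin{defn}
  We let $\C{B}(a)$ be the set of all $\beta\in\B{N}^{n+1}$ which
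  satisfy \eqref{Betti} for some $r=(r_1,\ldots,r_n)\in\B{N}^n$. We call
  $r$ the rank vector of $\beta$.
\end{defn}

A complex of vector spaces is a direct sum of shifts of $k$ and of
$k\xla{id}k$, with multiplicities $\beta_i$ and $r_i$ respectively.
Therefore $\C{B}(a)$ is the set of Betti vectors of the points of
$M(a)$, and the points with a given Betti vector $\beta$ form a single
$G(a)$-orbit $\C{O}_\beta$.

\begin{prop}\label{Dimension}
  Let $d\in\C{O}_\beta$. The algebra of chain endomorphisms of
  $(A_*,d)$ has codimension
  \[ \rho(\beta):=\tfrac12\left(\|a\|^2-\|\beta\|^2\right) \]
  in $\bigoplus_i{\rm End}(A_i)$. In particular, if $k=\B{R}$ then
  $\C{O}_\beta$ is a semialgebraic manifold of dimension $\rho(\beta)$.
\end{prop}

\begin{proof}
  Consider the complex $E_p:=\bigoplus_i{\rm Hom}(A_i,A_{i+p})$ with the
  differential $Df=df-(-1)^pfd$. Its cycles of degree $0$ are the chain
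  endomorphisms. So, the codimension in question is the rank of
  $D\colon E_0\to E_{-1}$. The bifunctor ${\rm Hom}$ is exact in both
  variables, and hence $H_0(E_*)\cong\bigoplus_i{\rm End}(H_i(A_*))$.
  This gives
  \begin{equation}\label{Count}
    \|a\|^2=\|\beta\|^2+{\rm rank}(D\colon E_1\to E_0)
             +{\rm rank}(D\colon E_0\to E_{-1}).
  \end{equation}
  For $f\in E_0$ let ${\rm str}(f)=\sum_i(-1)^i{\rm tr}(f|_{A_i})$. The
  pairing $(f,g)\mapsto{\rm str}(fg)$ between $E_p$ and $E_{-p}$ is
  perfect, and ${\rm str}(dh+hd)=0$ for any $h\in E_1$. Taking $h=fg$
  with $f\in E_0$ and $g\in E_1$, we get
  \[ {\rm str}((Df)g)=-{\rm str}(f(Dg)). \]
  Thus the two maps in \eqref{Count} are transposes of each other up to
  a sign, and both have rank $\rho(\beta)$. For the second assertion,
  $G(a)$ is open in $E_0$, and the stabilizer of $d$ is open in the
  algebra of chain endomorphisms.
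\end{proof}

\begin{rem}
  Substituting \eqref{Betti} turns $\rho(\beta)$ into the known
  expression $\sum_ir_i(a_i+a_{i-1}-r_{i-1}-r_i)$; see \cite{DS} and
  \cite[Proposition 2.2]{AK}. The use of an invariant form to compute
  the dimension of such an orbit is familiar from the theory of Lie
  superalgebras \cite{DufloSerganova}.
\end{rem}

\begin{defn}\label{Typical}
  A vector $\beta\in\C{B}(a)$ is called \emph{typical} if it minimizes
  $\|\beta\|^2$ on $\C{B}(a)$. A \emph{random complex} of shape $a$ is a
  random point of the real variety $M(a)$ whose law has an everywhere
  positive density with respect to the Hausdorff measure of dimension
  $\dim M(a)$.
\end{defn}

The Gaussian model of \cite[Section 2]{AK} is an example. There are
finitely many orbits, so by Proposition~\ref{Dimension} a vector occurs
with positive probability if and only if it is typical. If the density
is allowed to vanish, as it is in \cite{AK}, then the Betti vector is
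still almost surely typical. Every statement below which holds for all
typical vectors therefore applies to those models too.

\section{Exchanges of Betti numbers}

In this section, we view the integers as the vertices of a path whose
$l$-th edge joins $l-1$ and $l$. Given $\beta\in\C{B}(a)$ with rank
vector $r$, we call $r_l$ the rank of this edge. For
$\varepsilon\in\{0,1\}$ we put
\[ I_\varepsilon:=\{i\mid 0\leq i\leq n,\ i\equiv\varepsilon\}. \]

Let $i\neq j$ be vertices in $\{0,\ldots,n\}$. We define a vector
$v^{ij}$ on the edges by assigning $1,-1,1,\ldots$ to the successive
edges of the path from $i$ to $j$, and $0$ to all other edges. By
\eqref{Betti}, adding $v^{ij}$ to $r$ amounts to adding
\[ w^{ij}:=-e_i+(-1)^{j-i}e_j \]
to $\beta$. Thus one unit of homology moves from $i$ to $j$ if
$i\equiv j$, and two units cancel each other if $i\not\equiv j$.

\begin{defn}
  Let $\beta\in\C{B}(a)$ and $0\leq i,j\leq n$. We say that $j$ is
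  \emph{accessible} from $i$ with respect to $\beta$ if $j=i$, or if
  $r+v^{ij}$ has no negative entry. In other words, the second, fourth,
  sixth, $\ldots$ edges of the path from $i$ to $j$ have positive rank.
\end{defn}

\begin{lem}\label{Optimality}
  Assume that $\beta$ is typical, that $\beta_i>0$, and that $j\neq i$
  is accessible from $i$.
  \begin{enumerate}
  \item[(i)] If $j\not\equiv i$ then $\beta_j=0$.
  \item[(ii)] If $j\equiv i$ then $\beta_j\geq\beta_i-1$. In the case of
    equality, $\beta+w^{ij}$ is also typical.
  \end{enumerate}
\end{lem}

\begin{proof}
  If $j\not\equiv i$ and $\beta_j>0$, then $\beta-e_i-e_j$ belongs to
  $\C{B}(a)$ and has smaller norm than $\beta$, which is impossible. If
  $j\equiv i$, then $\beta-e_i+e_j$ belongs to $\C{B}(a)$ and
  \[ \|\beta-e_i+e_j\|^2-\|\beta\|^2=2(\beta_j-\beta_i+1). \qedhere \]
\end{proof}

\begin{lem}\label{Exchange}
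  Let $\beta,\beta'\in\C{B}(a)$ and assume $\beta_i>\beta'_i$. Then there
  is a vertex $j\neq i$, accessible from $i$ with respect to $\beta$,
  such that
  \[ (-1)^{j-i}(\beta'_j-\beta_j)>0\quad\text{ and }\quad
     \beta'-w^{ij}\in\C{B}(a). \]
\end{lem}

\begin{proof}
  Let $r$ and $r'$ be the rank vectors and put $u=r'-r$. Then
  $u_l+u_{l+1}=\beta_l-\beta'_l$ for every $l$. So, one of $u_i$ and
  $u_{i+1}$ is positive. After reflecting the path if necessary, we may
  assume $u_{i+1}>0$. Let $j>i$ be the largest integer such that
  \[ (-1)^{l-i-1}u_l>0\quad\text{ for all } i<l\leq j. \]
  We have $j\leq n$ because $u_{n+1}=0$. The maximality of $j$ gives
  $(-1)^{j-i-1}u_{j+1}\geq0$, and therefore
  \[ (-1)^{j-i}(\beta'_j-\beta_j)=(-1)^{j-i-1}(u_j+u_{j+1})>0. \]
  Each nonzero entry of $v^{ij}$ has the sign of the corresponding
  entry of $u$. Hence $r+v^{ij}$ and $r'-v^{ij}$ lie between $r$ and
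  $r'$ in every coordinate, and they are nonnegative. In particular,
  $j$ is accessible from $i$. Likewise, the two nonzero entries of
  $w^{ij}$ have the signs of the corresponding entries of
  $\beta'-\beta$. So $\beta'-w^{ij}$ is nonnegative, and it belongs to
  $\C{B}(a)$ with rank vector $r'-v^{ij}$.
\end{proof}

\begin{thm}\label{Minimality}
  Let $\beta$ be typical and let $\beta'\in\C{B}(a)$ be arbitrary. Then
  \[ \sum_{i\in I_\varepsilon}\varphi(\beta_i)\leq
     \sum_{i\in I_\varepsilon}\varphi(\beta'_i) \]
  for $\varepsilon=0,1$ and for every nondecreasing convex function
  $\varphi\colon[0,\infty)\to\B{R}$. In particular, the Betti vector of
  a random complex almost surely minimizes the $\ell^p$-norm on
  $\C{B}(a)$ for all $1\leq p\leq\infty$ simultaneously.
\end{thm}

\begin{proof}
  We use induction on $\sum_i|\beta_i-\beta'_i|$. If
  $\beta_i\leq\beta'_i$ for all $i$, the inequality holds because
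  $\varphi$ is nondecreasing. Otherwise, we choose $i$ with
  $\beta_i>\beta'_i$ and take $j$ from Lemma~\ref{Exchange}. If we had
  $j\not\equiv i$, then we would have $\beta_j>\beta'_j\geq0$, contrary
  to Lemma~\ref{Optimality}(i). So $j\equiv i$, and
  Lemma~\ref{Optimality}(ii) yields
  \[ \beta'_j\geq\beta_j+1\geq\beta_i\geq\beta'_i+1. \]
  By convexity,
  \[ \varphi(\beta'_i+1)+\varphi(\beta'_j-1)\leq
     \varphi(\beta'_i)+\varphi(\beta'_j). \]
  Thus replacing $\beta'$ by $\beta'+e_i-e_j\in\C{B}(a)$ does not
  increase the right hand side for either $\varepsilon$. It decreases
  $\sum_i|\beta_i-\beta'_i|$ by $2$, and this completes the induction.
  For the last assertion take $\varphi(x)=x^p$, add the two
  inequalities, and obtain $p=\infty$ as a limit.
\end{proof}

\section{Deficiencies}

In this section, we compute the minima of Theorem~\ref{Minimality} in
terms of $a$. For $S\subseteq\B{Z}$, we will use $N(S):=(S-1)\cup(S+1)$
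to denote the set of its neighbors, and $L(S)$ to denote the set of
edges with an end in $S$.

\begin{defn}
  The \emph{deficiency} of a subset $S\subseteq I_\varepsilon$ is
  $\delta(S):=a(S)-a(N(S))$. For a real number $t\geq0$ we let
  \[ f_\varepsilon(t):=\max_{S\subseteq I_\varepsilon}
        \big(\delta(S)-t|S|\big)
     \quad\text{ and }\quad h_\varepsilon:=f_\varepsilon(0). \]
  The empty set is allowed. A set at which the maximum is attained is
  called \emph{$t$-extremal}.
\end{defn}

No edge has both of its ends in $S$, or both of its ends in $N(S)$.
Moreover $L(S)\subseteq L(N(S))$. Summing \eqref{Betti} over $S$ and over
$N(S)$, we obtain
\begin{equation}\label{Slack}
  \beta(S)-\delta(S)=\beta(N(S))+r\big(L(N(S))\setminus L(S)\big)\geq0
\end{equation}
for any $\beta\in\C{B}(a)$.

\begin{lem}\label{Bound}
  For any $\beta\in\C{B}(a)$, $S\subseteq I_\varepsilon$ and $t\geq0$
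  one has
  \[ \delta(S)-t|S|\leq\sum_{i\in I_\varepsilon}(\beta_i-t)_+. \]
  If equality holds, then
  $\{i\in I_\varepsilon\mid\beta_i>t\}\subseteq S\subseteq
   \{i\in I_\varepsilon\mid\beta_i\geq t\}$.
\end{lem}

\begin{proof}
  By \eqref{Slack} the left hand side is at most
  $\sum_{i\in S}(\beta_i-t)$. Both assertions follow.
\end{proof}

\begin{lem}\label{Tight}
  Let $\beta$ be typical, and let $T\subseteq I_\varepsilon$ be a set on
  which $\beta$ is positive. If $S$ is the set of all
  $j\in I_\varepsilon$ accessible from some element of $T$, then
  $\delta(S)=\beta(S)$.
\end{lem}

\begin{proof}
  We must show that both terms in the middle of \eqref{Slack} vanish.
  Let $c\in N(S)$. If $c$ is $-1$ or $n+1$, then $\beta_c=0$ and both
  edges at $c$ have rank $0$. So, assume $0\leq c\leq n$. Choose a
  neighbor $j\in S$ of $c$, and $i\in T$ from which $j$ is accessible.
  The path from $i$ to $c$ is either an initial part of the path from
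  $i$ to $j$, or it extends that path by one edge in an odd position. In
  both cases $c$ is accessible from $i$. Then $\beta_c=0$ by
  Lemma~\ref{Optimality}(i).

  Now let $j'$ be the other neighbor of $c$, and assume $j'\notin S$. We
  claim that the edge joining $c$ and $j'$ has rank $0$. This is clear if
  $j'\notin\{0,\ldots,n\}$. Otherwise $j'$ is not accessible from $i$,
  and in particular it is not on the path from $i$ to $j$. The path from
  $i$ to $j'$ is then the path from $i$ to $j$ followed by two more
  edges. Only its last edge can prevent $j'$ from being accessible,
  which proves the claim.
\end{proof}

\begin{thm}\label{Formula}
  If $\beta$ is typical, then
  \[ \sum_{i\in I_\varepsilon}(\beta_i-t)_+=f_\varepsilon(t) \]
  for $\varepsilon=0,1$ and every $t\in\B{N}$. Consequently, exactly
  $f_\varepsilon(t)-f_\varepsilon(t+1)$ of the Betti numbers of parity
  $\varepsilon$ exceed $t$, and
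  \begin{equation}\label{Total}
    \sum_i\beta_i=h_0+h_1=|\chi|+2\min(h_0,h_1).
  \end{equation}
\end{thm}

\begin{proof}
  We apply Lemma~\ref{Tight} to
  $T=\{i\in I_\varepsilon\mid\beta_i\geq t+1\}$. The resulting set $S$
  contains $T$, and $\beta_j\geq t$ for all $j\in S$ by
  Lemma~\ref{Optimality}(ii). Hence
  \[ \delta(S)-t|S|=\sum_{j\in S}(\beta_j-t)
     =\sum_{i\in I_\varepsilon}(\beta_i-t)_+. \]
  Together with Lemma~\ref{Bound}, this proves the formula. The second
  assertion follows by subtraction. The last one follows from the case
  $t=0$ and the equality $\chi=\beta(I_0)-\beta(I_1)$.
\end{proof}

So, the Betti numbers of a random complex are determined by its shape
up to a permutation which preserves the parity of the degrees.

We will call a set of the form $\{i,i+2,\ldots,j\}\subseteq
I_\varepsilon$ a \emph{run}. Its deficiency is
\[ \delta[i,j]:=-a_{i-1}+a_i-a_{i+1}+\cdots+a_j-a_{j+1}. \]
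The maximal runs in a set $S\subseteq I_\varepsilon$ have disjoint sets
of neighbors, so $\delta(S)$ is the sum of their deficiencies. Thus
$h_\varepsilon>0$ if and only if some run in $I_\varepsilon$ has positive
deficiency. Now \eqref{Total} gives the following criterion.

\begin{prop}\label{Criterion}
  A random complex of shape $a$ satisfies $\sum_i\beta_i=|\chi|$ almost
  surely if and only if, for at least one $\varepsilon$, one has
  $\delta[i,j]\leq0$ for all $i\leq j$ in $I_\varepsilon$. Otherwise, no
  complex of shape $a$ satisfies this equality.
\end{prop}

Condition \eqref{Local} says that $\delta[i,i]\leq0$ for all $i$. To see
when this suffices, we need to separate the even obstructions from the
odd ones.

\begin{lem}\label{Separation}
  There are $0$-extremal sets $S_0\subseteq I_0$ and $S_1\subseteq I_1$
  such that no element of $S_0$ is a neighbor of an element of $S_1$. If
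  $h_0$ and $h_1$ are both positive, then there are runs
  $\{i,\ldots,j\}$ and $\{i',\ldots,j'\}$ of positive deficiency with
  $i'\geq j+3$.
\end{lem}

\begin{proof}
  Take any $0$-extremal sets $T_0\subseteq I_0$ and $T_1\subseteq I_1$,
  and put $S_0=T_0\setminus N(T_1)$ and $S_1=T_1\setminus N(T_0)$. No
  element of $S_0$ is a neighbor of an element of $S_1$. Since
  $N(S_0)\subseteq N(T_0)\setminus T_1$ and
  $N(S_1)\subseteq N(T_1)\setminus T_0$, we have
  \begin{align*}
    \delta(S_0)\geq{}& h_0-a(T_0\cap N(T_1))+a(T_1\cap N(T_0)),\\
    \delta(S_1)\geq{}& h_1-a(T_1\cap N(T_0))+a(T_0\cap N(T_1)).
  \end{align*}
  Therefore $\delta(S_0)+\delta(S_1)\geq h_0+h_1$, and both sets are
  $0$-extremal.

  If $h_0,h_1>0$, then each of $S_0$ and $S_1$ contains a run of positive
  deficiency. Name these runs $\{i,\ldots,j\}$ and $\{i',\ldots,j'\}$ so
  that $i<i'$. If we had $i'\leq j+1$, then the neighbor $i'-1$ of $i'$
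  would lie in the first run. Since $i'-j$ is odd, we get $i'\geq j+3$.
\end{proof}

\begin{thm}\label{Conjecture}
  Let $\beta$ be the Betti vector of a random complex of shape
  $a=(a_0,\ldots,a_n)$.
  \begin{enumerate}
  \item[(i)] If $a$ satisfies \eqref{Local} and $n\leq6$, then
    $\sum_i\beta_i=|\chi|$ almost surely.
  \item[(ii)] For every $n\geq7$ there is a shape with positive entries
    which satisfies \eqref{Local}, and for which every complex has
    $\sum_i\beta_i>|\chi|$.
  \item[(iii)] If $a$ satisfies \eqref{Local}, then
    $\sum_i\beta_i\leq\frac13\sum_ia_i$ almost surely. For every $n\geq7$
    the constant $\frac13$ is optimal, even as a bound for
    $\sum_i\beta_i-|\chi|$.
  \item[(iv)] If $a$ is unimodal, then $\sum_i\beta_i=|\chi|$ almost
    surely, whatever the length and whether or not \eqref{Local} holds.
  \end{enumerate}
\end{thm}

\begin{proof}
  Suppose that the conclusion of (i) or of (iv) fails. Then $h_0,h_1>0$
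  by \eqref{Total}, and we have two runs as in Lemma~\ref{Separation}.
  Under \eqref{Local} neither run is a single vertex. Hence
  \[ n\geq j'\geq i'+2\geq j+5\geq i+7, \]
  and (i) follows. If $a$ is unimodal, then it is nondecreasing up to the
  index $j+1$, or it is nonincreasing from the index $i'-1$ on. In the
  first case
  \[ \delta[i,j]=-a_{i-1}+(a_i-a_{i+1})+\cdots+(a_j-a_{j+1})\leq0, \]
  and in the second case
  \[ \delta[i',j']=(a_{i'}-a_{i'-1})+\cdots+(a_{j'}-a_{j'-1})
       -a_{j'+1}\leq0. \]
  This contradiction proves (iv).

  For (ii), let $m\geq3$ and consider
  \begin{equation}\label{Example}
    a=(m,m,m,1,1,m,m,m,\underbrace{1,\ldots,1}_{n-7}).
  \end{equation}
  Every entry has a neighbor at least as large, so \eqref{Local} holds.
  We have $|\chi|\leq1$, $\delta[0,2]=m-1$ and $\delta[5,7]\geq m-2$. By
  \eqref{Slack}, every complex of this shape has
  $\sum_i\beta_i\geq2m-3>|\chi|$. (For $n=7$ one has $\chi=0$ and
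  $\delta[5,7]=m-1$, so $m=2$ works too.)

  For (iii), summing \eqref{Local} over $S\subseteq I_\varepsilon$ gives
  $a(S)\leq2a(N(S))$, which is the same as
  $3\delta(S)\leq a(S)+a(N(S))$. With $S_0$ and $S_1$ as in
  Lemma~\ref{Separation}, the four sets $S_0$, $S_1$, $N(S_0)$ and
  $N(S_1)$ are pairwise disjoint. Therefore
  $3(h_0+h_1)\leq\sum_ia_i$. Finally, in \eqref{Example} we have
  $\sum_ia_i=6m+n-5$ and $\sum_i\beta_i-|\chi|\geq2m-4$. Letting
  $m\to\infty$ shows that the constant is optimal.
\end{proof}

\section{Concentration and computation}

Although the Betti numbers of a random complex are determined up to
order, their positions can be random. In this section, we describe when
this happens and how to find all the possibilities.

\begin{thm}\label{Concentration}
  The Betti vector of a random complex of shape $a$ is almost surely
  constant if and only if $f_0$ and $f_1$ are affine on $[t,t+1]$ for
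  every $t\in\B{N}$.
\end{thm}

\begin{proof}
  For a typical $\beta$ and a real $s\geq0$, put
  $g_\varepsilon(s)=\sum_{i\in I_\varepsilon}(\beta_i-s)_+$. This function
  is affine between consecutive integers, and it agrees with
  $f_\varepsilon$ at the integers by Theorem~\ref{Formula}. Thus it does
  not depend on $\beta$, and the condition in the statement means that
  $f_\varepsilon=g_\varepsilon$ for $\varepsilon=0,1$.

  Assume this is the case. For $t\in\B{N}$, choose a
  $(t+\frac12)$-extremal set $S\subseteq I_\varepsilon$. By
  Lemma~\ref{Bound} we have $S=\{i\in I_\varepsilon\mid\beta_i>t\}$ for
  every typical $\beta$. These sets determine $\beta$.

  Conversely, assume that $\beta$ is the only typical vector. Then
  equality cannot occur in Lemma~\ref{Optimality}(ii). So, for any
  $s\geq0$, the set $T=\{i\in I_\varepsilon\mid\beta_i>s\}$ contains every
  element of $I_\varepsilon$ which is accessible from it. By
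  Lemma~\ref{Tight} we get $\delta(T)-s|T|=g_\varepsilon(s)$, and then
  $f_\varepsilon(s)=g_\varepsilon(s)$ by Lemma~\ref{Bound}.
\end{proof}

\begin{rem}
  A point where $f_\varepsilon$ changes slope has the form
  $(\delta(S)-\delta(S'))/(|S|-|S'|)$ with $S,S'\subseteq I_\varepsilon$.
  Hence the Betti vector is almost surely constant whenever every $a_i$
  is divisible by each of $1,2,\ldots,\lfloor n/2\rfloor+1$.
\end{rem}

\begin{lem}\label{Box}
  There are $t_0,\ldots,t_n\in\B{N}$ such that
  $\beta_i\in\{t_i,t_i+1\}$ for every typical $\beta$ and every $i$. For
  $n\geq1$ they can be found with $O(n^2\log(2+\max_ia_i))$ arithmetic
  operations and comparisons.
\end{lem}

\begin{proof}
  If $x$ is the indicator vector of $S\subseteq I_\varepsilon$, then
  \[ \delta(S)-t|S|=\sum_{i\in I_\varepsilon}(a_i-t)x_i
       -\sum_{c\in I_{1-\varepsilon}}a_c\max(x_{c-1},x_{c+1}). \]
  Each summand involves at most two consecutive variables. So, one finds
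  a $t$-extremal set in $O(n)$ operations by going through the variables
  in order, and recording the best partial sum for each of the two
  values of the current variable.

  Fix $i\in I_\varepsilon$. We maintain an interval with integer ends
  which contains $\beta_i$ for every typical $\beta$, starting with
  $[0,a_i]$. While its length is at least $2$, we take an integer $t$
  nearest to its midpoint and compute a $t$-extremal set $S$. By
  Theorem~\ref{Formula} and Lemma~\ref{Bound}, if $i\in S$ then
  $\beta_i\geq t$ for every typical $\beta$, and if $i\notin S$ then
  $\beta_i\leq t$ for every typical $\beta$. We keep the corresponding
  half. After $O(\log(2+a_i))$ steps the length is at most $1$, and we
  let $t_i$ be the left end.
\end{proof}

\begin{thm}\label{Algorithm}
  Let $n\geq1$. With $O(n^2\log(2+\max_ia_i))$ arithmetic operations and
  comparisons, on integers of polynomial length, one can construct an
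  acyclic directed graph of size $O(n^2)$ whose paths between two marked
  vertices correspond bijectively to the typical vectors. Within the
  same bound one can find a typical vector, count the typical vectors,
  and compute $\dim M(a)$.
\end{thm}

\begin{proof}
  Take $t_0,\ldots,t_n$ from Lemma~\ref{Box}. Starting with the vertex
  $(0,0)$, for $i=0,\ldots,n$ we draw an arc of length $b^2$
  \[ (i,s)\longrightarrow(i+1,\,a_i-s-b) \]
  for each $b\in\{t_i,t_i+1\}$ with $a_i-s-b\geq0$. By induction, the
  second coordinates in the $i$-th layer lie among $i+1$ consecutive
  integers. So the graph has size $O(n^2)$. By \eqref{Betti}, the paths
  from $(0,0)$ to $(n+1,0)$ correspond to the $\beta\in\C{B}(a)$ with
  $\beta_i\in\{t_i,t_i+1\}$ for all $i$. The path of $\beta$ has vertices
  $(i,r_i)$ and length $\|\beta\|^2$. Every typical vector is among
  these, so the typical vectors are exactly the shortest paths.

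  One pass through the layers computes the distance from $(0,0)$ to
  each vertex. We delete the arcs whose length is not the difference of
  the distances at their ends. The remaining paths from $(0,0)$ to
  $(n+1,0)$ are the shortest ones, and a second pass counts them. The
  dimension of $M(a)$ is then given by Proposition~\ref{Dimension}.
\end{proof}

Ababneh and Kahle observed that constant shapes can have exponentially
many typical vectors \cite[Section 4]{AK}. No shape has more than the
best of these.

\begin{prop}\label{Number}
  Let $m=\lfloor n/2\rfloor+1$. The largest number of typical vectors of
  a shape $a\in\B{N}^{n+1}$ is $\binom{m}{\lfloor m/2\rfloor}$.
\end{prop}

\begin{proof}
  Take $S_0$ and $S_1$ from Lemma~\ref{Separation}. Their union contains
  no two consecutive integers, so it has at most $m$ elements. By
  Theorem~\ref{Formula} and Lemma~\ref{Bound}, it contains the support of
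  every typical vector. Such a vector is therefore determined by the set
  $\{i\in S_0\cup S_1\mid\beta_i=t_i+1\}$, whose cardinality is fixed by
  \eqref{Total}. This gives the upper bound.

  Now let $c=\lfloor m/2\rfloor$. Put $a_i=c$ for $0\leq i\leq2m-2$, and
  $a_n=0$ if $n$ is odd. Let $\beta$ be the indicator vector of any
  $c$-element subset of $I_0$. It belongs to $\C{B}(a)$, with
  \[ r_{2l+2}=\beta_0+\beta_2+\cdots+\beta_{2l}\quad\text{ and }\quad
     r_{2l+1}=c-r_{2l+2} \]
  for $0\leq l\leq m-2$, and all other ranks zero. It is typical because
  any $\beta'\in\C{B}(a)$ satisfies
  $\|\beta'\|^2\geq\sum_i\beta'_i\geq\chi=c$.
\end{proof}

\section{Comparison theorem}

Random chain complexes were studied over finite fields before they were
studied over the reals. Ginzburg and Pasechnik \cite{GP} considered a
uniformly distributed differential on a finite vector space, and
Catanzaro and Zabka \cite{CZ} considered another model over finite
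fields. For the real model, Ababneh and Kahle \cite{AK} maximize the
dimension of an orbit as a function of the ranks. Their treatment of
constant shapes already contains the alternating modification of ranks
along an interval, and it identifies the optimum in that case with the
minimum of $\|\beta\|^2$.

Proposition~\ref{Dimension} makes this identification for all shapes,
and so places the problem in a well developed part of combinatorial
optimization. Lemma~\ref{Exchange} is the alternating path argument
which underlies the exchange property of degree sequences \cite{BC}.
The case $t=0$ of Theorem~\ref{Formula} corresponds to the deficiency
formula for bipartite matchings \cite{Ore}, and Lemma~\ref{Separation}
to the Dulmage--Mendelsohn decomposition \cite{DM}. The principle that a
minimizer of a sum of squares is least majorized is known for
polymatroids and their integer points \cite{Fujishige,Tamir,FM}, and
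\cite{FM} also describes the set of all minimizers in that setting.

The set $\C{B}(a)$ does not depend on the field. This allows us to carry
the preceding results over to the uniform measure on complexes over a
finite field.

\begin{lem}\label{Units}
  Let $R$ be a unital subalgebra of the algebra of $s\times s$ matrices
  over $\B{F}_q$. Then $(1-s/q)\,|R|\leq|R^\times|\leq|R|$.
\end{lem}

\begin{proof}
  By the Cayley--Hamilton theorem, the non-units of $R$ are the zeros of
  the determinant. On the vector space $R$ the determinant is a
  polynomial of degree at most $s$, and it does not vanish at the
  identity. By the Schwartz--Zippel lemma, its zeros form a fraction at
  most $s/q$ of $R$.
\end{proof}

\begin{thm}\label{Comparison}
  Fix a shape $a$, and choose a point of $M(a)$ over $\B{F}_q$ uniformly
  at random. As $q\to\infty$, the law of its Betti vector converges, with
  error $O(1/q)$, to the uniform distribution on the typical vectors. In
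  particular, the limit is supported on exactly those Betti vectors which
  have positive probability in the real model.
\end{thm}

\begin{proof}
  The group $G(a)$ is the group of units of $\bigoplus_i{\rm End}(A_i)$.
  The stabilizer of a point $d\in\C{O}_\beta$ is the group of units of
  the subalgebra of chain endomorphisms, which has codimension
  $\rho(\beta)$ by Proposition~\ref{Dimension}. Applying
  Lemma~\ref{Units} to both algebras with $s=\sum_ia_i$, we get
  \[ |\C{O}_\beta|=q^{\rho(\beta)}\big(1+O(1/q)\big) \]
  with a constant depending only on $a$. The integer $\rho(\beta)$ takes
  its largest value precisely at the typical vectors, and $\C{B}(a)$ is
  finite. Dividing by $\sum_\beta|\C{O}_\beta|$ finishes the proof.
\end{proof}

\end{document}
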